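\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\tv}{\tilde v}
\newcommand{\tw}{\tilde w}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

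\begin{document}
\title[Mean curvature flow with periodic forcing of arbitrary sign]
{On asymptotic speed of mean curvature flow\\
with periodic forcing of arbitrary sign:\\
the sharp threshold in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the level-set mean curvature flow with a $\Z^n$-periodic Lipschitz forcing term $g$ which may change sign.
In the plane, we prove that flat fronts stay within a bounded distance of a uniformly moving line, and that the equation homogenizes, whenever $\max g-\min g<8$.
The constant $8$ is optimal.
In every dimension the same holds if $\max g-\min g<2/\sqrt n$, or if $\max|g|<4/3$.
The estimates involve no derivative of $g$, and they cover pinned as well as moving fronts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Problem and Background}
This paper is concerned with an interface which moves through a periodic medium under surface tension and a force depending on the position.
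Its outer normal velocity is $V=g(x)-\kap$, where $\kap$ is the sum of the principal curvatures, taken positive for balls.
If the evolving region is a superlevel set of $u$, the law of motion reads
\[
{\rm(C)}\qquad u_t=\Delta_1u+g(x)|Du|\quad\text{in }\R^n\times(0,\infty),
\qquad
\Delta_1u:=|Du|\Div\left(\frac{Du}{|Du|}\right).
\]
Throughout, $n\ge2$, and $g$ is Lipschitz continuous and $\Z^n$-periodic. We write
\[
g_-:=\min g,\qquad g_+:=\max g,\qquad \om:=g_+-g_-,\qquad G:=\max|g|.
\]

Equation (C) is a model for dislocation lines, magnetic domain walls and phase boundaries in a material with impurities.
In these applications $g$ is the sum of a constant driving force $F$ and a term describing the impurities.
Fronts may be pinned for a range of $F$, and they move outside of it.
Near this range $g$ changes sign, so the sign-changing case is the relevant one for pinning and depinning; see \cite{Fe,FI}.

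The first question about (C) is whether a flat front has an asymptotic speed.
Let $u^p$ be the solution with $u^p(x,0)=p\cdot x$.
We say that \emph{fronts stay flat} if there are a constant $C$ and a continuous function $\ol c$ on the unit sphere such that
\begin{equation}\label{flat}
|u^p(x,t)-p\cdot x-\ol c(p)t|\le C\quad\text{for all }|p|=1,\ (x,t)\in\R^n\times[0,\infty).
\end{equation}
We say that \emph{homogenization holds} if, for every bounded and uniformly continuous $u_0$, the solutions of
\[
u^\ep_t=\ep\Delta_1u^\ep+g(x/\ep)|Du^\ep|,\qquad u^\ep(\cdot,0)=u_0,
\]
converge locally uniformly as $\ep\to0$ to the solution of $u_t=\ol c(Du/|Du|)|Du|$ with the same initial value.

When $g$ does not vanish, homogenization was proved by Lions and Souganidis \cite{LS} under the condition $\inf(g^2-(n-1)|Dg|)>0$.
Caffarelli and Monneau \cite{CM} proved it for all positive $g$ in the plane, and showed that positivity is not enough for $n\ge3$.

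Much less is known when $g$ changes sign.
Dirr, Karali and Yip \cite{DKY} treated forcing terms which are sufficiently small together with their derivatives, so that fronts remain graphs.
Cardaliaguet, Lions and Souganidis \cite{CLS} and Cesaroni and Novaga \cite{CN} obtained quantitative conditions in laminated media, where fronts are again graphs.
It was also found in \cite{CLS} that homogenization fails for large $g$.
The planar result of \cite{CM} extends to sign-changing $g$ if there is a compactly supported subsolution which expands in all directions, but this excludes pinned fronts.
For a general periodic medium, these results leave open the following problem:
\emph{how strong can the inhomogeneity be before homogenization fails?}

\subsection{Main results}
We solve this problem in the plane.
The proof is given in Section \ref{sec:plane}, and the example is in Proposition \ref{prop:example}.

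\begin{thm}\label{thm:main1}
Assume that $n=2$.
\begin{itemize}
\item[(i)] If $\om<8$, then fronts stay flat and homogenization holds.
The constant in \eqref{flat} depends only on an upper bound for $G$ and a positive lower bound for $8-\om$.
\item[(ii)] For every number larger than $8$, there is a smooth $g$ with this oscillation for which $u^{e_2}(x,t)/t$ has no limit independent of $x$, and homogenization fails.
\end{itemize}
\end{thm}

The hypothesis in (i) is unchanged when a constant is added to $g$.
Hence (i) applies to \emph{every} driving force $F$: in the pinned range, at the depinning threshold and beyond it.
Part (ii) is a laminated example of the kind found in \cite{CLS}.
The new assertion is (i), which says that no periodic medium, however rough, is worse than the laminated ones.

In arbitrary dimension we obtain the following through Propositions \ref{prop:osc} and \ref{prop:sup}.

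\begin{thm}\label{thm:main2}
Let $n\ge2$. Fronts stay flat and homogenization holds in each of the following cases.
\begin{itemize}
\item[(i)] $\om<2/\sqrt n$. The constant in \eqref{flat} then depends only on $n$.
\item[(ii)] $G<4/3$. The constant in \eqref{flat} then depends only on $n$ and $4/3-G$.
\end{itemize}
\end{thm}

Part (i) again holds for every driving force.
Part (ii) and Proposition \ref{prop:example} show that the critical value of $\max|g|$ lies between $4/3$ and $4$ in all dimensions.
By Theorem \ref{thm:main1} it equals $4$ for $n=2$. We have not determined it for $n\ge3$.

Our approach is related to the work of Giga, Mitake and Tran \cite{GMT} on a crystal growth equation with a source term.
They estimated the height of the solution by comparing its top and bottom level sets with obstacle problems for the flow with a \emph{constant} driving force.
The inhomogeneity then enters only through the obstacle, and the remaining question is geometric: does the constrained flow disappear, or does it spread?
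For a square obstacle they answered it with barriers made of circular arcs.

We carry their focus on the top and the bottom over to approximate correctors. Here no obstacle is given in advance, and three different ones are used.
The first is the lattice $\Z^n$, which obstructs the relative motion of the top and the bottom (Lemma \ref{lem:two}).
The second is a middle level set of the corrector, which has small perimeter (Lemma \ref{lem:level}).
The third is a lattice of discs, which is present whenever a front leaves pockets behind (Lemma \ref{lem:pin}).
The discs are found by a quantitative form of the Pestov--Ionin theorem \cite{PI,Pa}, proved in the Appendix.
It leads to Lemma \ref{lem:pocket}, a counterpart for all Jordan domains of the extinction result for squares in \cite[Section 6]{GMT}.
The two-point computation in Lemma \ref{lem:two} is of the type used by Ishii and Lions \cite{IL} and by Andrews and Clutterbuck \cite{ACl}.

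\medskip
Let us mention some further related works.
For positive $g$, Gao and Kim \cite{GK} constructed head and tail speeds, which may differ.
Estimates depending only on $\max|g|$ were sought in \cite{CNV} for a different scaling.
The passage from correctors to homogenization is studied in \cite{CM,J}.
For random media we refer to \cite{AC,Fe,FI}.

\section{Wellposedness and approximate correctors}\label{sec:well}
Solutions are understood in the viscosity sense.
We use the following standard facts; see \cite{CGG,ES,GGIS,G,CM}.
\begin{itemize}
\item[(W1)] If an upper semicontinuous subsolution $u_1$ and a lower semicontinuous supersolution $u_2$ of (C) satisfy $u_1(\cdot,0)\le u_0\le u_2(\cdot,0)$ with $u_0$ uniformly continuous, then $u_1\le u_2$.
Each such $u_0$ is the initial value of a unique continuous solution.
\item[(W2)] Sub- and supersolutions are preserved by composition with continuous nondecreasing functions.
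They are also preserved by half-relaxed limits, including limits of the Evans--Spruck regularization \eqref{reg} below.
\end{itemize}
For $|p|=1$ and $0<\lam\le1$, we consider the discounted problem
\begin{equation}\label{disc}
\lam v=\Delta_1w+g(x)|Dw|\quad\text{in }\R^n,\qquad w:=p\cdot x+v,
\end{equation}
for a function $v$ on $\T^n:=\R^n/\Z^n$.
The comparison principle holds for periodic semicontinuous sub- and supersolutions of \eqref{disc}, by the same doubling of variables as for (W1); cf.\ \cite{LS}.
Thus there is a unique continuous solution $v$, and
\begin{equation}\label{bound}
g_-\le\lam v\le g_+.
\end{equation}
The problem is invariant under $(g,p,v)\mapsto(-g,-p,-v)$. We refer to this as \emph{the symmetry}.

\begin{prop}\label{prop:reduce}
Assume that $\osc v\le C_0$ for all $p$ and $\lam$.
Then fronts stay flat with $C=C_0$, and homogenization holds.
\end{prop}

\begin{proof}
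The function $w-\min v+t\lam\max v$ is a supersolution of (C), and $w-\max v+t\lam\min v$ is a subsolution.
By (W1),
\[
-C_0+t\lam\min v\le u^p(x,t)-p\cdot x\le C_0+t\lam\max v.
\]
Letting $\lam\to0$ along a sequence on which $\lam v(0)$ converges, we get \eqref{flat}.
The functions $p\mapsto u^p(0,t)/t$ are continuous by (W1) and (W2), and they converge uniformly to $\ol c$.
So $\ol c$ is continuous. We extend it to $\R^n$ as a positively $1$-homogeneous function.

For homogenization we argue as in \cite{BS}.
The half-relaxed limits $\ol u$, $\underline u$ of $u^\ep$ are bounded.
They take the initial value $u_0$, as one sees from smooth approximations of $u_0$ plus or minus a large multiple of $t$.
Let $\ol u-\phi$ have a strict local maximum at $(x_0,t_0)$ with $t_0>0$, and put $q:=D\phi(x_0,t_0)$, $a:=\phi_t(x_0,t_0)$.
Along a sequence $\ep\to0$, the function $u^\ep-\phi$ has maxima on a fixed neighborhood at points $(x_\ep,t_\ep)\to(x_0,t_0)$.
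Write $x_\ep=\ep(k_\ep+y_\ep)$ with $k_\ep\in\Z^n$ and $y_\ep\to y_0\in[0,1]^n$. The functions
\[
U_\ep(y,s):=\max\left\{\frac{u^\ep(\ep(k_\ep+y),t_\ep+\ep s)-u^\ep(x_\ep,t_\ep)}{\ep},\,-1\right\}
\]
solve (C).
Their upper half-relaxed limit $U$ is a subsolution, with $U(y_0,0)\ge0$ and $U\le\max\{q\cdot(y-y_0)+as,-1\}$.
Applying (W1) from the time $s=-T$, we obtain
\[
0\le u^q(y_0,T)-q\cdot y_0-aT\le(\ol c(q)-a)T+C_0|q|.
\]
Letting $T\to\infty$ gives $a\le\ol c(q)$.
Hence $\ol u$ is a subsolution of $u_t=\ol c(Du)$, and in the same way $\underline u$ is a supersolution.
The comparison principle for this first order equation finishes the proof.
\end{proof}

From now on we fix $p$ and $\lam$, and our task is to bound $\osc v$.
It is convenient to have a smooth substitute for $v$.

\begin{lem}\label{lem:smooth}
There are $\eta\in(0,\lam]$ and $\tv,\tg\in C^\infty(\T^n)$ with $|\tv-v|\le1$ and $g_-\le\tg\le g_+$ such that the following holds.
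With $\tw:=p\cdot x+\tv$ and $W:=(\eta^2+|D\tw|^2)^{1/2}$, the function
\begin{equation}\label{reg}
f:=W\left(\Div\frac{D\tw}{W}+\tg\right)
=\tr\left[\left(I-\frac{D\tw\otimes D\tw}{W^2}\right)D^2\tw\right]+\tg W
\end{equation}
satisfies $|f-\lam\tv|\le\lam$. In particular, $|f|\le G+2$.
\end{lem}

\begin{proof}
Let $\tg$ be a mollification of $g$ at the scale $\eta$, and denote the right hand side of \eqref{reg} by $L_\eta[\tw]$.
Consider $V_t+\lam V=L_\eta[p\cdot x+V]$ on $\T^n$ with $V(\cdot,0)=0$.
The maximum principle gives $\lam|V|\le2G$ and $|V_t|\le2Ge^{-\lam t}$.
Applied to $|p+DV|^2$, it gives a gradient bound which grows at most exponentially in $t$.
So the equation is uniformly parabolic on bounded time intervals, and $V$ exists and is smooth for all $t$.
Let $v_\eta:=V(\cdot,t)$ at a time when $|V_t|\le\eta$.
As $\eta\to0$, the half-relaxed limits of $v_\eta$ are a subsolution and a supersolution of \eqref{disc}.
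Therefore $v_\eta\to v$ uniformly, and we take $\tv:=v_\eta$ with $\eta$ small.
\end{proof}

We set $M:=\osc\tv$, so that $\osc v\le M+2$.

\section{Heuristic observation and the laminated case}\label{sec:heur}
\subsection{Two ways to lose flatness}
The following picture in the plane explains the number $8$. It is not used in the proofs.
Suppose that $g_-<0<g_+$.
A convex tip of the front can advance only if its radius is larger than $1/g_+$.
A concave tip can stay behind only if its radius is at least $1/|g_-|$.

One way to lose flatness is that the two kinds of tips move apart in neighboring \emph{strips}.
The other is that the front passes by and leaves a periodic array of \emph{pockets}.
In both cases the two tips have to fit side by side into one period. This requires
\[
1>\frac2{g_+}+\frac2{|g_-|}\ge\frac8\om .
\]

This count is far from a proof.
The strips may be curved, a pocket need not be round, and in an oblique direction the front might get around a pocket by merging with itself.
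We deal with these three points in Lemmas \ref{lem:strip}, \ref{lem:pocket} and \ref{lem:pin}.

\subsection{The laminated case}
The first scenario is easy to realize, as in \cite{CLS}. This gives Theorem \ref{thm:main1} (ii).

\begin{prop}\label{prop:example}
For all $n\ge2$ and $G>4$, there is a smooth $g=g(x_1)$ with $g_\pm=\pm G$ such that, for some $c>0$,
\[
\liminf_{t\to\infty}\frac{u^{e_n}(x,t)}t\ge c\ \text{ if }x_1\in\Z,\qquad
\limsup_{t\to\infty}\frac{u^{e_n}(x,t)}t\le-c\ \text{ if }x_1\in\Z+\frac12.
\]
Homogenization fails for this $g$.
\end{prop}

\begin{proof}
Take $l\in(1/G,1/4)$, and a smooth $g$ with $|g|\le G$, $g=G$ for $|x_1|\le l$, and $g(x_1+1/2)=-g(x_1)$. Put $c:=G-1/l>0$.
For $h\in\R$, the cylinder $\{x_1^2+(x_n+ct-h)^2\le l^2\}$ has normal velocity at most $c=g-\kap$.
So its characteristic function is a subsolution, and $u^{e_n}\ge h-l$ on the cylinder.
Thus $u^{e_n}\ge x_n+ct-l$ when $x_1\in\Z$.
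In the same way $u^{e_n}\le x_n-ct+l$ when $x_1\in\Z+1/2$.
The solutions $u^\ep=\arctan(\ep u^{e_n}(x/\ep,t/\ep))$ have the initial value $\arctan x_n$, and no subsequence of them converges locally uniformly.
\end{proof}

\section{A framework to get estimates of oscillation}\label{sec:frame}
\subsection{Motion of the top relative to the bottom}
Let $Z\subset\R^n$ be closed. We call $z\in Z$ \emph{admissible} in the following two cases:
\begin{itemize}
\item $z$ is an interior point of $Z$;
\item near $z$, the set $Z$ is a domain with smooth boundary and outer unit normal $\nu$, and there is a unit speed curve $\zeta$ in $\pl Z$ with $\zeta(0)=z$ and $\zeta''(0)\cdot\nu\ge\om/4$.
\end{itemize}
The second case says that $Z$ is concave, with curvature at least $\om/4$, in one direction.
It makes the complement of $Z$ a stationary barrier for differences of points.

\begin{lem}\label{lem:two}
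Assume that $(x,y)$ is a local maximum point of $\tw(x)-\tw(y)$ under the constraint $x-y\in Z$, and that $z:=x-y$ is admissible.
Then $\tv(x)-\tv(y)\le\om+2$.
\end{lem}

\begin{proof}
Moving $x$ and $y$ by the same vector, we find
\[
D\tw(x)=D\tw(y)=:q,\qquad X:=D^2\tw(x)-D^2\tw(y)\le0.
\]
Thus $W$ has the same value at both points.
With $\sig:=I-q\otimes q/W^2\ge0$, \eqref{reg} gives
$f(x)-f(y)\le\tr(\sig X)+\om(|q|+\eta)$.
We claim that $\tr(\sig X)\le-\om|q|$.

If $z$ is an interior point, then $q=0$ and the claim is clear.
Otherwise $q=|q|\nu$. Put $\tau:=\zeta'(0)$. The function
\[
t\mapsto\tw\left(x+\tfrac12(\zeta(t)-z)\right)-\tw\left(y-\tfrac12(\zeta(t)-z)\right)
\]
has a local maximum at $0$. Hence $\frac14X\tau\cdot\tau+q\cdot\zeta''(0)\le0$, and so $X\tau\cdot\tau\le-\om|q|$.
Since $\tau\perp q$, we have $\sig\ge\tau\otimes\tau$, and the claim follows from $X\le0$.

Therefore $f(x)-f(y)\le\om\lam$, and we conclude by $|f-\lam\tv|\le\lam$.
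\end{proof}

This already gives Theorem \ref{thm:main2} (i), in view of Proposition \ref{prop:reduce}.

\begin{prop}\label{prop:osc}
If $\om<2/\sqrt n$, then $M\le4+3\sqrt n$.
\end{prop}

\begin{proof}
Choose $R\in(2\sqrt n,3\sqrt n]$ with $1/R\ge\om/4$, and consider the horn
\[
Z:=\left\{-hp+z'\,:\,0\le h\le R,\ z'\perp p,\ |z'|\le R-\sqrt{R^2-h^2}\right\}.
\]
Its meridians are concave arcs of radius $R$. So all points of $Z$ are admissible, except for the tip $0$ and the base $\{h=R\}$.
The horn contains the open ball $B$ with center $-\frac34Rp$ and radius $R/4$.
Since $R/4>\sqrt n/2$, every point of $\R^n$ has a lattice translate in $B$.

By periodicity, $\tw(x)-\tw(y)$ attains its maximum $m$ under the constraint $z=x-y\in Z$.
Suppose that a maximizing $z$ lies on the base. Choose $k\in\Z^n$ with $z+k\in B$.
Then $p\cdot k>0$, and replacing $x$ by $x+k$ increases the value, which is impossible.
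If $z=0$, then $m=0$.
In the remaining case, Lemma \ref{lem:two} and $p\cdot z\le0$ give $m\le\om+2\le4$.

Any two points of $\T^n$ have lifts with $x-y\in Z$. Hence $M\le m+R$.
\end{proof}

\subsection{A middle level set}
We write $P(E)$ and $|E|$ for the perimeter and the volume of $E\subset\T^n$.

\begin{lem}\label{lem:level}
Assume that $M\ge24$. After applying the symmetry if necessary, there is a regular value $s$ of $\tv$ such that
\begin{equation}\label{middle}
\min\tv+\frac M3\le s\le\max\tv-\frac M3,
\end{equation}
and $E:=\{\tv\ge s\}$ satisfies $P(E)\le G|E|+24/M$.
\end{lem}

\begin{proof}
The range \eqref{middle} contains an interval $[s_0,s_0+T]$ with $T=M/8$ which does not meet $(-1,1)$.
By the symmetry we may assume that $s_0\ge1$. Then $f\ge0$ on $\{\tv\ge s_0\}$.
Let $\psi(t):=\min\{(t-s_0)_+/T,1\}$.
We multiply $-\Div(D\tw/W)=\tg-f/W$ by $\psi(\tv)$ and integrate over $\T^n$. Since
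\[
\frac{D\tv\cdot D\tw}{W}\ge|D\tw|-\eta-1\ge|D\tv|-3,
\]
we obtain $\int\psi'(\tv)|D\tv|\le G\int\psi(\tv)+3/T$.
By the coarea formula, the mean value of $P(\{\tv\ge s\})-G|\{\tv\ge s\}|$ over $s\in[s_0,s_0+T]$ is at most $3/T$.
Sard's theorem completes the proof.
\end{proof}

\subsection{An obstacle problem with constant force}
We now use $E$ as an obstacle.
For $\kap_0>0$, a closed periodic set $A\subset\R^n$ is said to be \emph{$\kap_0$-concave} if the following holds.
Whenever $\Phi$ is smooth near $y\in A$, with $\Phi(y)=0$, $|D\Phi(y)|=1$ and $\Phi\le0$ on $A$ near $y$, we have $\Delta_1\Phi(y)\le-\kap_0$.
In other words, the mean curvature of $A$ is at most $-\kap_0$ in the viscosity sense.

\begin{lem}\label{lem:obstacle}
Let $E\subset\T^n$ be a closed set with $|E|\ge1/2$ and $P(E)+\kap_0|E|<2+\kap_0/2$.
Then $E$ contains a nonempty $\kap_0$-concave set.
\end{lem}

\begin{proof}
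Let $A_0$ minimize $P(A_0)+\kap_0|A_0|$ among the subsets of $E$ with $|A_0|\ge1/2$.
Every subset of $\T^n$ of volume $1/2$ has perimeter at least $2$; see \cite{Ha}, and also \cite{BM}.
Hence $|A_0|>1/2$. Let $A\subset E$ be the support of the measure $\mathbf 1_{A_0}\,dx$.

Suppose that $\Phi$ touches $A$ at $y$ as in the definition, and $\Delta_1\Phi(y)>-\kap_0$.
Subtracting $|x-y|^4$, we may assume that the contact is strict.
In a small ball $B$ around $y$, the field $\xi:=D\Phi/|D\Phi|$ satisfies $\Div\xi>-\kap_0$.
For small $t>0$, the set $S:=A_0\cap B\cap\{\Phi>-t\}$ has small positive volume and, up to a null set, stays away from $\pl B$.
On $\{\Phi=-t\}$ its outer normal is $-\xi$. So for almost every such $t$, the divergence theorem gives
\[
-\kap_0|S|<\int_S\Div\xi\,dx\le P(A_0)-P(A_0\setminus S).
\]
This contradicts the minimality of $A_0$.
\end{proof}

A $\kap_0$-concave set with $\kap_0>G$ expands under the flow until it fills the torus. The next lemma is the corresponding statement for $\tv$.

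\begin{lem}\label{lem:spread}
Let $G<\kap_0\le2$. If $\tv\ge s$ on a nonempty $\kap_0$-concave set $A$, then $\min\tv\ge s-C$, where $C$ depends only on $n$ and $\kap_0-G$.
\end{lem}

\begin{proof}
Let $\chi(r):=2\Lambda\sqrt r$ with $\Lambda$ large, and let $(x,y)\in\R^n\times A$ minimize $\tv(x)+\chi(|x-y|)$.
It suffices to prove that $x=y$, for then $\tv+\chi(\dist(\cdot,A))\ge s$ everywhere.

Suppose that $r:=|x-y|>0$. Clearly $r\le\sqrt n$.
Put $\nu:=(x-y)/r$ and $\mu:=\chi'(r)=\Lambda/\sqrt r$. We take $\Lambda$ so large that $\mu\ge2$.
Minimality in $x$ gives $D\tv(x)=-\mu\nu$ and
\begin{equation}\label{Y1}
Y:=-\frac1\mu\left(D^2\tv(x)+\chi''(r)\,\nu\otimes\nu\right)\le\frac1r(I-\nu\otimes\nu).
\end{equation}
In particular, $\mu/2\le W\le\mu+2$ at $x$.
Choose an orthonormal basis $\tau_1,\dots,\tau_{n-1},\nu$ in which $D\tw(x)/W=\al\tau_1+\beta\nu$. Then $|\al|\le1/W\le2/\mu$.
The matrix $\sig:=I-D\tw\otimes D\tw/W^2$ can be written as
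\[
\sig=(1-\al^2)\,\xi\otimes\xi+\sum_{i=2}^{n-1}\tau_i\otimes\tau_i+\frac{1-\al^2-\beta^2}{1-\al^2}\,\nu\otimes\nu,
\]
where $\xi:=\tau_1+b\nu$ and $b:=-\al\beta/(1-\al^2)$. The last coefficient is nonnegative.

Set $\rho(y'):=r+b\,\tau_1\cdot(y'-y)$ and
\[
\Phi(y'):=\frac1\mu\Big(\tv(x)+\chi(r)-\tv\big(y'+\rho(y')\nu\big)-\chi(\rho(y'))\Big).
\]
By minimality, $\Phi\le0$ on $A$ near $y$. Moreover $\Phi(y)=0$ and $D\Phi(y)=\nu$. Hence
\[
Y\xi\cdot\xi+\sum_{i=2}^{n-1}Y\tau_i\cdot\tau_i=\Delta_1\Phi(y)\le-\kap_0.
\]
Together with \eqref{Y1}, this yields $\tr(\sig Y)\le-(1-\al^2)\kap_0+\al^2n/r$.
Since $\chi''<0$ and $\mu^2r=\Lambda^2$, we conclude from \eqref{reg} that
\[
f(x)\ge-\mu\tr(\sig Y)-G(\mu+2)\ge\mu\left(\kap_0-G-\frac{12n}{\Lambda^2}\right)-2G.
\]
As $\mu\ge\Lambda n^{-1/4}$, this contradicts $f\le G+2$ when $\Lambda$ is large.
\end{proof}

We can now prove Theorem \ref{thm:main2} (ii).

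\begin{prop}\label{prop:sup}
If $G<4/3$, then $M$ is bounded by a constant depending only on $n$ and $4/3-G$.
\end{prop}

\begin{proof}
Put $\kap_0:=(G+4/3)/2$. We may assume that $M\ge24$ and $24/M<2-3\kap_0/2$.
Take $s$ and $E$ from Lemma \ref{lem:level}.

If $|E|\ge1/2$, then
\[
P(E)+\kap_0|E|\le2\kap_0+24/M<2+\kap_0/2.
\]
Lemmas \ref{lem:obstacle} and \ref{lem:spread} give $s-\min\tv\le C$.

If $|E|<1/2$, then $E':=\{\tv\le s\}$ satisfies $|E'|>1/2$ and
\[
P(E')+\kap_0|E'|\le G|E|+\kap_0(1-|E|)+24/M\le\kap_0+24/M<2+\kap_0/2.
\]
The same lemmas and the symmetry give $\max\tv-s\le C$.
In both cases $M\le3C$ by \eqref{middle}.
\end{proof}

\section{The planar case}\label{sec:plane}
In this section $n=2$ and $\om<8$, and we assume that $M\ge24$.
We fix $s$ as in Lemma \ref{lem:level}. The set $\Gamma:=\{\tv=s\}\subset\T^2$ is a finite union of disjoint smooth simple closed curves, of total length at most
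\[
\ell:=G+1.
\]
Only this bound and \eqref{middle} are used below, so the symmetry is again at our disposal.
Let $x^+$ and $x^-$ be a maximum point and a minimum point of $\tv$.
We call the open disc bounded by a contractible component of $\Gamma$ a \emph{pocket}.

\subsection{Strips}
\begin{lem}\label{lem:strip}
If neither $x^+$ nor $x^-$ lies in a pocket, then $M$ is bounded by a constant depending only on $\ell$.
\end{lem}

\begin{proof}
Remove the noncontractible components of $\Gamma$ from $\T^2$.
Each of the resulting regions stays connected when the closed pockets are removed from it, and $\tv-s$ has a constant sign on what is left.
So $x^+$ and $x^-$ lie in different regions.
In particular there are noncontractible components.
They all belong to the homology classes $\pm k$ of one primitive vector $k\in\Z^2$, and the regions are open annuli.

Lift $x^\pm$ to $[0,1]^2$. Let $\cA\ni x^+$ and $\cK\ni x^-$ be the corresponding lifts of the two annuli.
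They are strips invariant under translation by $k$, and $\tv=s$ on their boundaries. As the annuli are disjoint,
\begin{equation}\label{avoid}
x-y\notin\Z^2\quad\text{for all }x\in\cA,\ y\in\cK.
\end{equation}
Each of the two boundary curves of a strip projects onto an interval of length at most $\ell$ in the direction orthogonal to $k$.
The gap between the two intervals is at most $2$, since otherwise the strip would contain a closed unit square.
So the width of each strip is at most $2\ell+2$.

This allows us to replace $p$ by a coordinate direction.
We may assume that $|k_2|\ge|k_1|$, and we put $\al:=p\cdot k/k_2$.
Then $|\al|\le\sqrt2$ and $p-\al e_2\perp k$. For $j\in\Z$, set
\[
Z_j:=\{z_2\le j\}\setminus\bigcup_{i\in\Z}B\left(\left(i+\tfrac12,j\right),\tfrac12\right),\qquad
N(z):=\min\{j\,:\,z\in Z_j\},
\]
where the discs are open.
The boundary of the closed set $Z_j$ consists of concave semicircles which join lattice points and have curvature $2>\om/4$.
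Thus all points of $\pm Z_j\setminus\Z^2$ are admissible.
The function $N$ is lower semicontinuous, $|N(z)-z_2|\le3/2$, and $N(z+m)=N(z)+m_2$ for $m\in\Z^2$.

Let $\Psi(z):=\al N(z)$ if $\al\ge0$, and $\Psi(z):=|\al|N(-z)$ if $\al<0$. Consider
\[
\Phi(x,y):=\tw(x)-\tw(y)-\Psi(x-y)\quad\text{on }\cA\times\cK.
\]
This function is upper semicontinuous, and it is invariant when $x$ or $y$ is translated by $k$.
By the bound on the widths, there is $C_1=C_1(\ell)$ with
\[
|\Phi(x,y)-(\tv(x)-\tv(y))|\le C_1\quad\text{on }\cA\times\cK.
\]
We have $\Phi(x^+,x^-)\ge M-C_1$.
On the other hand, by \eqref{middle}, $\limsup\Phi\le2M/3+C_1$ as $x\to\pl\cA$ or $y\to\pl\cK$.
If $M>6C_1$, then $\Phi$ therefore attains its maximum at some $(x,y)\in\cA\times\cK$, and $\tv(x)-\tv(y)\ge M-2C_1$.

Suppose that $\al\ge0$, and let $j:=N(x-y)$.
Since $N\le j$ on $Z_j$, the pair $(x,y)$ is a local maximum point of $\tw(x)-\tw(y)$ under the constraint $x-y\in Z_j$.
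If $\al<0$, the same holds with the constraint $x-y\in-Z_j$, where $j:=N(y-x)$.
By \eqref{avoid} and Lemma \ref{lem:two}, $M-2C_1\le\om+2$.
\end{proof}

\subsection{Pockets}
We first show that a deep pocket contains a disc of almost critical radius.

\begin{lem}\label{lem:pocket}
Let $\kap_0>0$ and $0<r<1/\kap_0$, and assume that $g\ge-\kap_0$.
Let $\Om\subset\R^2$ be a Jordan domain of area at most $1$ which contains no closed disc of radius $r$. Then
\[
\min_{\pl\Om}w-\min_{\ol\Om}w\le2+\frac{G+1}{2(1-\kap_0r)}.
\]
\end{lem}

\begin{proof}
By \eqref{disc} and \eqref{bound}, $w$ is a viscosity supersolution of the equation $-\Delta_1w+\kap_0|Dw|=-G$, which does not depend on $x$.
Hence so is its inf-convolution $w_\del$, and we fix $\del$ so small that $|w_\del-w|\le1/2$.
The function $w_\del$ is semiconcave. It is twice differentiable almost everywhere, and
\[
\Delta_1w_\del-\kap_0|Dw_\del|\le G\ \text{ a.e.\ on }\{Dw_\del\ne0\},\qquad
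D^2w_\del=0\ \text{ a.e.\ on }\{Dw_\del=0\}.
\]

For smooth $\phi$, put $\Theta[\phi]:=(\Delta_1\phi-\kap_0|D\phi|)_+$ where $D\phi\ne0$, and $\Theta[\phi]:=0$ elsewhere.
Let $\phi_\ep$ be the mollifications of $w_\del$.
By semiconcavity, $\Theta[\phi_\ep]$ is bounded uniformly in $\ep$.
The first and second derivatives of $\phi_\ep$ converge almost everywhere to those of $w_\del$; see \cite[Section 6.4]{EG}.
So $\limsup_{\ep\to0}\Theta[\phi_\ep]\le G$ almost everywhere.
By Fatou's lemma, some $\phi=\phi_\ep$ satisfies
\[
|\phi-w|\le1,\qquad\int_\Om\Theta[\phi]\,dx\le G+1.
\]

Let $t$ be a regular value of $\phi$ with $\min_{\ol\Om}\phi<t<\min_{\pl\Om}\phi$.
The outer boundary of a component of $\Om\cap\{\phi<t\}$ is a smooth Jordan curve $\gam_t\subset\Om$, with curvature $\kap=\Delta_1\phi/|D\phi|$.
Since $\Om$ is simply connected, it contains the region enclosed by $\gam_t$.
Lemma \ref{lem:PI} in the Appendix gives $\int_{\gam_t}(\kap-\kap_0)_+\ge2(1-\kap_0r)$.
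By Sard's theorem and the coarea formula,
\[
G+1\ge\int_\Om\Theta[\phi]\,dx\ge2(1-\kap_0r)\Big(\min_{\pl\Om}\phi-\min_{\ol\Om}\phi\Big).
\qedhere
\]
\end{proof}

Next, we show that the lattice translates of such a disc pin the front in every direction.

\begin{lem}\label{lem:pin}
Let $\Om\subset\R^2$ be a Jordan domain whose closure is disjoint from its other lattice translates.
Assume that $\Om$ contains a closed disc of radius $r$, and that $g_+<8-1/r$. Then
\[
v\le\max\Big\{\max_{\pl\Om}v,\,0\Big\}+4\quad\text{on }\R^2\setminus(\Om+\Z^2).
\]
\end{lem}

\begin{proof}
Note that $r<1/2$.
After a translation and reflections, the disc is centered at $0$ and $p_1,p_2\ge0$.
On each edge of the lattice, the part between the two discs is a segment of length $2l$, where $l:=1/2-r$. We call it a \emph{gate}.
A circular arc which joins the ends of a gate and meets it at the angle $\beta\in(0,\pi/2]$ has curvature $(\sin\beta)/l$. Put
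\[
\beta_2:=\frac\pi2\ \text{ if }r\ge\frac3{20},\qquad\beta_2:=\frac\pi4\ \text{ if }r<\frac3{20}.
\]
The \emph{cap} over a gate, in an adjacent unit square, is the closed region between the gate and the arc with the angle $\beta_2$.
We check two properties.

First, $(\sin\beta_2)/l>g_+$.
If $r\ge3/20$, this follows from $1/r+1/l\ge4/(r+l)=8$.
If $r<3/20$, then $g_+<4/3<\sqrt2<(\sin\beta_2)/l$.

Second, the caps over the top gate and the right gate of a square are disjoint, and each of them meets the boundary of the square only in its gate.
If $r\ge3/20$, they are half discs of radius at most $7/20$, with centers at the distance $1/\sqrt2>7/10$.
If $r<3/20$, each lies in the isosceles right triangle whose hypotenuse is its gate, and these triangles are disjoint.

Choose $0<\beta_1<\beta_2$ with $(\sin\beta_1)/l>g_+$.
Let $\vartheta$ be a smooth nonincreasing function with $\vartheta=1$ on $(-\infty,\beta_1]$ and $\vartheta=0$ on $[\beta_2,\infty)$.
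On a cap, we define a function to be $\vartheta(\beta)$ on the arc with the angle $\beta$, and we extend it by zero to the square.
Let $\theta_1$ and $\theta_2$ be these functions for the right gate and the top gate of $[0,1)^2$. Set
\[
\Psi(x):=p\cdot k+p_1\theta_1(x-k)+p_2\theta_2(x-k)\quad\text{for }x\in k+[0,1)^2,\ k\in\Z^2.
\]
Then $\Psi$ is smooth outside the closed discs, $\Psi-p\cdot x$ is periodic, and $|\Psi-p\cdot x|\le2$.
Where $D\Psi\ne0$, the superlevel set of $\Psi$ is locally convex and its curvature is larger than $g_+$.
Hence $\Delta_1\Psi+g|D\Psi|\le0$ there.
Where $D\Psi=0$, we also have $D^2\Psi=0$, because $\vartheta''$ vanishes at the zeros of $\vartheta'$.

The periodic function $w-\Psi$ attains its maximum over $\R^2\setminus(\Om+\Z^2)$ at some point $x_0$.
Either $x_0\in\pl\Om+\Z^2$, or $\Psi$ is a test function for \eqref{disc} at $x_0$, and then $\lam v(x_0)\le0$.
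In both cases $v(x_0)\le\max\{\max_{\pl\Om}v,0\}$.
Since $v\le v(x_0)+4$ on the same set, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1} (i)}
By Proposition \ref{prop:reduce}, it is enough to bound $M$.
We suppose that $M$ is larger than a constant depending only on $G$ and $8-\om$, and derive a contradiction.
By Lemma \ref{lem:strip} and the symmetry, we may assume that $x^-$ lies in a pocket.
Lift it to a Jordan domain $\Om\subset\R^2$.
The closure of $\Om$ is disjoint from its other lattice translates, its area is at most $1$, and its diameter is at most $\ell$.
We have $|v-s|\le1$ on $\pl\Om$, and by \eqref{middle},
\begin{equation}\label{deep}
\min_{\pl\Om}w-\min_{\ol\Om}w\ge\frac M3-2-\ell>0.
\end{equation}

{\it Step 1: the bottom does not recede.}
By \eqref{deep}, $w$ attains its minimum over $\ol\Om$ at an interior point $x_*$.
Testing \eqref{disc} with a constant, we get $v(x_*)\ge0$.
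Thus $v\ge-\ell$ on $\Om$, and $\min\tv\ge-\ell-1$. It follows that
\begin{equation}\label{top}
v(x^+)\ge M-\ell-2,
\end{equation}
and $g_+>0$ by \eqref{bound}.
If $x^+$ were in $\Om+\Z^2$, the symmetric argument would give $v(x^+)\le\ell$, contrary to \eqref{top}.
Hence $x^+\notin\Om+\Z^2$.

{\it Step 2: the pocket contains a disc.}
If $g_-\ge0$, then Lemma \ref{lem:pocket} applies with $\kap_0=1/2$ and $r=1$, and it contradicts \eqref{deep}.
So $g_-<0<g_+$. Put
\[
\kap_0:=-g_-,\qquad\del:=\frac{8-\om}2,\qquad r:=\frac1{\kap_0+\del}.
\]
Then $g_++1/r=8-\del$. In particular $r>1/8$, and $1-\kap_0r=\del r\ge\del/8$.
By Lemma \ref{lem:pocket} and \eqref{deep}, $\Om$ contains a closed disc of radius $r$.

{\it Step 3: the top is pinned.}
Since $g_+<8-1/r$ and $x^+\notin\Om+\Z^2$, Lemma \ref{lem:pin} gives
\[
v(x^+)\le\max\{s+1,0\}+4.
\]
This is incompatible with \eqref{top} and $v(x^+)\ge s+M/3-1$. \qed

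\begin{rem}
The Lipschitz constant of $g$ was used only for the wellposedness, and it does not enter $C$.
The estimate \eqref{flat} therefore passes to discontinuous media such as checkerboards.
Let $g$ be bounded, periodic and upper semicontinuous, with $\sup g-\inf g<8$.
Approximate it from above by $g_j(x):=\sup_y(g(y)-j|x-y|)$, as in the construction of maximal solutions in \cite{GMT}.
The corresponding solutions $u^p_j$ and speeds $\ol c_j(p)$ decrease in $j$, and their limits satisfy the inequality \eqref{flat}.
\end{rem}

\section{Conclusion}\label{sec:conclude}
In the plane, $8$ is the largest constant such that every periodic forcing term of smaller oscillation leads to homogenization.
Below this threshold fronts have bounded width, whatever the driving force and the regularity of the medium are.
We have not treated the endpoint $\om=8$, at which Lemma \ref{lem:pocket} degenerates.

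For $n\ge3$, Theorem \ref{thm:main2} gives explicit conditions of the same kind, but we do not claim that they are sharp.
The planar proof rests on the fact that a level set in $\T^2$ bounds only strips and pockets.
In higher dimensions both sides of a level set can be connected in all directions, and we do not know whether the threshold is still $8$.

\section{Appendix}
The theorem of Pestov and Ionin \cite{PI} states that a Jordan curve with curvature at most $\kap_0$ encloses a disc of radius $1/\kap_0$; see also \cite{Pa}.
We need the following integral version.

\begin{lem}\label{lem:PI}
Let $\kap_0>0$ and $0<r<1/\kap_0$.
Let $D\subset\R^2$ be a Jordan domain with smooth boundary, such that every disc in $\ol D$ has radius at most $r$. Then
\[
\int_{\pl D}(\kap-\kap_0)_+\ge2(1-\kap_0r).
\]
\end{lem}

\begin{proof}
Let $\gam$ be an $L$-periodic counterclockwise parametrization of $\pl D$ by arclength, with tangent $T$ and inner normal $\nu$. Put
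\[
R:=\frac1{\kap_0},\qquad X:=\gam+R\nu,\qquad e(a,b):=R\int_a^b(\kap-\kap_0)_+.
\]
Then $X'=(1-R\kap)T$.

We call $(a,b)$, with $a<b<a+L$, a \emph{contact pair} if $\gam(a)$ and $\gam(b)$ lie on the boundary of a closed disc $B\subset\ol D$.
If $\rho\le r$ is the radius of $B$, then
\begin{equation}\label{contact}
\gam(b)-\gam(a)=-\rho\,(\nu(b)-\nu(a)),
\end{equation}
so the pair determines $B$.
Let $2\theta\in(0,2\pi)$ be the angle of the counterclockwise arc of $\pl B$ from $\gam(a)$ to $\gam(b)$.
By \eqref{contact}, the vector $X(b)-X(a)$ has length $2(R-\rho)\sin\theta$ and points opposite to the chord $\gam(b)-\gam(a)$.
This chord makes the angle $\theta$ with both $T(a)$ and $T(b)$. Define
\[
Q(a,b):=\min\left\{2(R-\rho)\sin\left(\min\{\theta,\pi/2\}\right),\,2(R-r)\right\}.
\]
Thus $Q=\min\{|X(b)-X(a)|,2(R-r)\}$ if $\theta\le\pi/2$, and $Q=2(R-r)$ if $\theta\ge\pi/2$.

A largest disc in $\ol D$ has at least two contact points. So there is a contact pair $(a_0,b_0)$ with $\theta\ge\pi/2$.
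It is enough to prove that $Q(a_0,b_0)\le e(a_0,b_0)$.
Fix $\ep>0$, and let $S$ be the set of contact pairs with $a_0\le a<b\le b_0$ and
\[
Q(a,b)\ge e(a,b)+\ep(b-a).
\]
We show that $S$ is empty.

Let $(a,b)$ be a contact pair with $b-a$ small.
Then $\rho\sin2\theta=(\gam(b)-\gam(a))\cdot T(a)>0$, so $\theta<\pi/2$.
Moreover, \eqref{contact} gives $\kap(a)=1/\rho+o(1)$ uniformly as $b-a\to0$. Hence $\kap>\kap_0$ on $[a,b]$, and
\[
Q(a,b)\le|X(b)-X(a)|\le\int_a^b|1-R\kap|=e(a,b).
\]
Thus $b-a$ is bounded away from zero on $S$, and $S$ is compact.
Suppose that $S$ is not empty, and choose $(a,b)\in S$ with $b-a$ minimal. Let $B$ be its disc and $c$ the center of $B$.

{\it Case 1: $\gam(m)\in\pl B$ for some $m\in(a,b)$.}
The contact points have the same cyclic order on $\pl B$ as on $\pl D$. So the angles of $(a,m)$ and $(m,b)$ add up to $\theta$.
For fixed $\rho$, the quantity $Q$ is a concave function of $\theta$ which vanishes at $0$.
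Hence $Q(a,b)\le Q(a,m)+Q(m,b)$.
One of the two shorter pairs then belongs to $S$, which is a contradiction.

{\it Case 2: there is no such $m$.}
We first find contact pairs $(a',b')\ne(a,b)$ which converge to $(a,b)$ and satisfy $a\le a'<b'\le b$.
Consider the closed sector of $B$ swept counterclockwise from $\gam(a)$ to $\gam(b)$, and let $J$ be its intersection with a small circle centered at $c$.
Segments which realize the distance to $\pl D$ do not cross each other.
So the points of $\pl D$ nearest to any $y\in J$ lie in $\gam([a,b])$.
When the circle is small, they are close to $\gam(a)$ or to $\gam(b)$, and both alternatives occur at the ends of $J$.
As $J$ is connected, some $y\in J$ has nearest points of both kinds.
They form a contact pair $(a',b')$, which differs from $(a,b)$ because $y\ne c$.

Put $h:=(a'-a)+(b-b')>0$. We claim that
\begin{equation}\label{step}
Q(a,b)-Q(a',b')\le e(a,a')+e(b',b)+o(h).
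\end{equation}
This is clear if the angle of $(a',b')$ is at least $\pi/2$.
Otherwise $\theta\le\pi/2$ by continuity.
The function $d(a,b):=|X(b)-X(a)|$ is smooth near $(a,b)$, and at this point
\begin{align*}
\pl_bd&=(R\kap(b)-1)\cos\theta\le R(\kap(b)-\kap_0)_+,\\
-\pl_ad&=(R\kap(a)-1)\cos\theta\le R(\kap(a)-\kap_0)_+.
\end{align*}
Since $Q=\min\{d,2(R-r)\}$ at both pairs, \eqref{step} follows.
For small $h$ the error in \eqref{step} is less than $\ep h$, and so $(a',b')\in S$. This is again a contradiction.

Therefore $S$ is empty for every $\ep>0$, and $2(R-r)\le e(a_0,b_0)$.
Dividing by $R$ gives the lemma.
\end{proof}

\end{document}
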